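\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{Theorem}{Theorem}
\newtheorem{Corollary}{Corollary}
\newtheorem{Problem}{Problem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Fact}{Fact}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}

\begin{document}

\title{Undecidability of Tiling a Rectangle with One Tile}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Can an algorithm tell whether copies of a given tile fill some rectangle? The question goes back to the work of Golomb and Klarner in the 1960s. J.~Yang showed that there is no such algorithm for sets of $19$ polyominoes. Demaine and Langerman recently showed that tiling the whole plane with one disconnected tile is undecidable. We prove that it is undecidable whether a single finite subset of $\Z^2$ tiles some rectangle, with translations, rotations and reflections allowed. The same holds for tiling a quadrant. Consequently, the order of a planar tile has no computable bound, and planar rep-tiles cannot be recognized. Our tiles are not connected.
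\end{abstract}

\section{Introduction}

A \emph{tile} is a nonempty finite subset of $\Z^2$, not necessarily connected. A \emph{copy} of a tile is its image under one of the eight symmetries of the square, followed by an integer translation. A tile \emph{tiles} a region if the region is a disjoint union of copies of it. We consider the following problem.

\begin{Problem}[Rectangular tiling with one tile]\label{pro_main}
Is there an algorithm which, given a tile $T\subset\Z^2$, decides whether $T$ tiles some rectangle?
\end{Problem}

Rectangles and quadrants are two levels of Golomb's hierarchy of tiling properties \cite{g66}. Klarner \cite{k69} defined the \emph{order} of a tile as the least number of copies that form a rectangle; see also \cite{g89}, and \cite{kc14} for disconnected tiles. J.~Yang \cite{y14} proved that tiling some rectangle is undecidable for translates of $19$ simply connected polyominoes, which is the smallest number we know of in the literature. He observed that the case of one polyomino would be decidable if the order had a computable bound.

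Much more is known for regions without boundary. Starting from Berger's theorem \cite{b66}, the number of tiles needed for undecidability has come down to one translational tile in $\Z^3$ \cite{dl26a}, two translational tiles in $\Z^2$ \cite{ys26}, and one disconnected tile in $\Z^2$ with rotations \cite{dl26b}. These constructions rest on periodic equations over finite tori, and they do not provide a straight boundary. In Problem~\ref{pro_main}, one shape has to carry out a computation and also fill the edges and corners around it.

Our main result answers Problem~\ref{pro_main} in the negative. Both the number of tiles and the dimension are the least possible, since tilings of intervals are recognized by finite automata.

\begin{Theorem}[Undecidability with One Tile]\label{thm_main}
Deciding whether a tile $T\subset\Z^2$ tiles some rectangle is RE-complete. Deciding whether it tiles the quadrant is co-RE-complete. In particular, both problems are undecidable.
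\end{Theorem}

A \emph{rep-tile} is a set that can be cut into finitely many, and at least two, congruent pieces similar to itself.

\begin{Corollary}\label{cor}
The order of a tile that tiles a rectangle is not bounded by any computable function of the tile. Moreover, for a finite union $F\subset\mathbb{R}^2$ of unit grid squares, with all isometries allowed, it is undecidable whether $F$ tiles a rectangle, and it is undecidable whether $F$ is a rep-tile.
\end{Corollary}

We pass through two intermediate results, which we now state. Write $[n]=\{0,\dots,n-1\}$ and $[\infty]=\{0,1,\dots\}$, and write $[a,b]$ for an interval of integers. A \emph{Wang set} $\V$ is a finite set of unit squares with colored sides, where one color is called \emph{blank}. A set $Y\subseteq\Z^2$ is \emph{$\V$-tileable} if translates of these squares can be put on its cells so that adjacent squares agree in color and all edges between $Y$ and its complement are blank. We call $\V$ \emph{symmetric} if reflections in the two axes preserve $\V$-tileability.

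Fix $K$ and let $S_N=[N]\times[K]$. A \emph{$(\V,K)$-crossword of size $(N,M)$} is a map $b:S_N\times S_M\to\{0,1\}$ such that all \emph{row slices} $\{\alpha:b(\alpha,\beta)=1\}$ and all \emph{column slices} $\{\beta:b(\alpha,\beta)=0\}$ are $\V$-tileable.

\begin{Theorem}[Undecidability of Crosswords]\label{thm_cross}
Given $K$ and a symmetric Wang set $\V$, it is RE-hard to decide whether there is a $(\V,K)$-crossword of some finite size, and co-RE-hard to decide whether there is one of size $(\infty,\infty)$.
\end{Theorem}

The \emph{trominoes of type $0$} are the sets
\[
\Delta(a,b)=\{(a,b),(a+1,b),(a,b+1)\},\qquad \nabla(a,b)=\{(a,b),(a-1,b),(a,b-1)\}.
\]
Their mirror images in a coordinate axis are the \emph{trominoes of type $1$}.

\begin{Theorem}[Simulation by Trominoes]\label{thm_trom}
From a Wang set $\V$ one can compute an integer $L\ge2$ and a set $C\subset[L]^2$ with the following properties.
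\begin{itemize}
\item[(a)] The first and last columns of $C$ agree, and so do the first and last rows.
\item[(b)] The set $[L]^2\setminus C$ has a tiling of type $0$ and a tiling of type $1$, and $C$ has a tiling of type $1$.
\item[(c)] For every $Y\subseteq\Z^2$, the set $C+LY$ has a tiling of type $0$ if and only if $Y$ is $\V$-tileable.
\end{itemize}
\end{Theorem}

Crosswords with regular row and column languages were shown to be undecidable by Fenner \cite{f14}. Hardness of tromino tiling is known in several forms \cite{ak20,mit25,mr01}, and \cite{ak20} treats type $0$ alone. What we need in addition is that slices may be empty or consist of several pieces, and that the complement of $C$ can be tiled too, so we prove both theorems in full. Two further ideas have precedents. Several tiling equations are stacked into one in \cite{gt23}, and information is carried by colorings that must be tiled by monochromatic trominoes in \cite{ys26,dl26b}.

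We use two known theorems. The first comes from the reductions in Sections 3 and 5 of \cite{y14}, from the Post correspondence problem and the halting problem respectively.

\begin{Theorem}[\cite{y14}]\label{thm_yang}
Given a Wang set $\W_0$, it is RE-hard to decide whether some nonempty rectangle is $\W_0$-tileable, and co-RE-hard to decide whether $[\infty]^2$ is $\W_0$-tileable.
\end{Theorem}

The second is the Conway--Lagarias invariant, in the form recalled in \cite[Section 1]{p22}, after shearing the hexagonal grid to $\Z^2$. A \emph{bone} is a $1\times3$ or $3\times1$ rectangle.

\begin{Theorem}[\cite{cl90}]\label{thm_cl}
In all tilings of a finite simply connected region by bones and trominoes of type $0$, the number of $\Delta$'s minus the number of $\nabla$'s is the same.
\end{Theorem}

Section~\ref{sec_cross} proves Theorem~\ref{thm_cross} and Section~\ref{sec_trom} proves Theorem~\ref{thm_trom}. Section~\ref{sec_tile} combines them in one tile and proves Theorem~\ref{thm_main} and Corollary~\ref{cor}. Section~\ref{sec_end} lists what remains open.

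\section{Undecidability of Crosswords}\label{sec_cross}

\subsection{Building Blocks}

A row slice and a column slice share only one bit of a crossword. To make them agree on a whole Wang tile, we use matrices that cannot be mixed with one another.

The \emph{code words} of a binary $k\times k$ matrix are its rows, its complemented columns, and the reversals of these. A \emph{variant} of the matrix is obtained by any combination of reversing the order of the rows, reversing the order of the columns, and taking the complemented transpose. All variants have the same code words. A word is \emph{light} if it contains at most one $1$.

\begin{Lemma}\label{lem_rigid}
Given $m$, one can compute $k>8$ and binary $k\times k$ matrices $A_1,\dots,A_m$ with the following properties. Their $4mk$ code words are distinct, and any two of them have a common $1$. If every row and every complemented column of a binary $k\times k$ matrix $X$ is a code word or is light, then $X$ is a variant of some $A_a$.
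\end{Lemma}

\begin{proof}
The properties can be checked by finite search, so it suffices to prove existence. Let $k$ be large and even, let $d=\lceil 2\log_2\log_2k\rceil$ and $p=2^d$, and choose all entries independently and uniformly. We treat the $4mk$ code words as formally distinct. With probability tending to $1$, the following two statements hold.

(i) \emph{For any $j\le d$ different code words, each pattern in $\{0,1\}^j$ occurs in $2^{-j}k\pm k^{2/3}$ positions.} Discard the at most $2j$ positions which, up to reversal, are the index of one of the rows or columns involved. In each remaining position the $j$ letters are different random bits, and different pairs $\{v,k-1-v\}$ of positions use disjoint sets of bits. By Hoeffding's inequality the failure probability is $\exp(-\Omega(k^{1/3}))$. There are only $k^{O(d)}$ choices to consider.

(ii) \emph{Let $x_1,\dots,x_p$ be different code words, let $u_1,\dots,u_p\in[k]$, and let each of $y_0,\dots,y_{k-1}$ be a code word or light. If all $pk$ equations $x_i(v)=1-y_v(u_i)$ hold, then at least $0.9pk$ of them are identities in the random bits.} Suppose that more than $0.1pk$ are not identities. Each random bit occurs four times among the code words, so these equations involve at least $pk/40$ bits. Each involves at most two. Hence they are inconsistent or have rank at least $pk/80$ over $\mathbb{F}_2$, and they hold with probability at most $2^{-pk/80}$. There are $2^{O(k\log k)}$ choices, and $p\ge(\log_2k)^2$.

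Fix matrices satisfying (i) and (ii). By (i), the code words are distinct and pairwise have a common $1$. Let $X$ be as in the statement. Its $2k$ rows and complemented columns contain $k^2$ ones in total, and a code word contains at most $k/2+k^{2/3}$. So at most $4k^{2/3}$ of these $2k$ words are light.

Let $r$ and $c$ be the numbers of different code words among the rows and among the complemented columns. Since $2^{-d}k-k^{2/3}>4k^{2/3}$, statement (i) gives $c\ge2^{\min(r,d)}$ and $r\ge2^{\min(c,d)}$. If $r<d$, then $\min(c,d)>r$, which contradicts the second inequality. Thus $r\ge d$, so $c\ge p$, and so $r\ge p$.

By (ii), some row $u$ of $X$ is a code word $x$ for which at least $0.9k$ of the equations $x(v)=1-y_v(u)$ are identities, where $y_v$ is the complemented column $v$ of $X$. Choose a variant $A$ of some $A_a$ that has $x$ as a row, say row $u'$. An identity at $v$ means that either $u=u'$ and $y_v$ is the complemented column $v$ of $A$, or $u=k-1-u'$ and $y_v$ is its reversal. Since $k$ is even, only one alternative can occur. Reversing the order of the rows of $A$ if necessary, we find that $X$ and $A$ share at least $0.9k$ columns. So each row of $X$ agrees with the same row of $A$ in $0.9k$ positions. By (i), it is neither light nor a different code word. Hence $X=A$.
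\end{proof}

\subsection{The Set of Pieces}

Let $\W_0$ be an instance of one of the two problems in Theorem~\ref{thm_yang}. We first replace it by the set $\W$ of pairs $(t,Z)$, where $t\in\W_0$ and $Z$ is a set of blank sides of $t$. For the quadrant problem we require $Z\subseteq\{\text{south},\text{west}\}$. The sides in $Z$ stay blank. Every other side gets a non-blank color that records its old color and which of the two perpendicular sides lie in $Z$. The answer is unchanged: forget $Z$ in one direction, and let $Z$ be the set of sides on the boundary in the other. We may assume that $\W$ is nonempty. It has the following property.

\begin{Fact}\label{fct_rect}
Two tiles of $\W$ that match along a non-blank color are blank on the same perpendicular sides.
\end{Fact}

Apply Lemma~\ref{lem_rigid} to get matrices $A_{t,i,j}$ for $t\in\W$ and $i,j\in\{0,9\}$. Put $K=2k$. For $i\in[10]$ let $\bar\imath=\min(i,9-i)$. For each $t$ we define $b_t:S_{10}\times S_{10}\to\{0,1\}$. Its value at $\alpha=(i,v)$, $\beta=(j,u)$ is given by the following table, in which congruences are modulo $K$.
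\[
\begin{array}{c|ccc}
 & \bar\imath=0 & \bar\imath\in\{1,2\} & \bar\imath\in\{3,4\}\\\hline
\bar\jmath=0 & * & + & +\\
\bar\jmath\in\{1,2\} & - & - & +\\
\bar\jmath\in\{3,4\} & - & + & -
\end{array}
\qquad\quad
\begin{array}{ll}
*: & b_t=A_{t,i,j}(\lfloor u/2\rfloor,\lfloor v/2\rfloor),\\
+: & b_t=0 \iff v-u\equiv2\bar\imath,\\
-: & b_t=1 \iff u-v\equiv2\bar\jmath.
\end{array}
\]
The row slices and column slices of the maps $b_t$ are subsets of $[10]\times[K]$, which we call \emph{pieces}. Row slices with $\bar\jmath=0$ and column slices with $\bar\imath=0$ are \emph{main} pieces. The first and last columns of a main piece are code words with every letter doubled. Those of the other pieces are single cells.

\begin{Fact}\label{fct_piece}
Every piece is edge-connected and meets all $10$ columns and all $K$ rows.
\end{Fact}

\begin{proof}
The two central columns are equal and nonempty, so it suffices to look at one half. It contains a run of two or four columns that each miss one cell. The missing cells of neighboring columns are at least two rows apart, so the run is connected and meets every row. In a main piece, the remaining column consists of vertical pairs of cells, and each pair touches the run. In any other piece, the remaining columns are single cells, all in the same row. No cell of the run is missing in that row, because $0<2\bar\imath+2\bar\jmath\le16<K$.
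\end{proof}

Cut each piece into unit squares. Give each interior edge a color used nowhere else, and leave the boundary blank, except for the following \emph{ports}.

Consider a main row slice of $b_t$, with $j\in\{0,9\}$. If the west color $c$ of $t$ is not blank, one edge on the far left of the piece gets the color $(\mathrm{row},j,c)$. If the east color $c'$ is not blank, one edge on the far right gets the color $(\mathrm{row},j,c')$. Main column slices get ports $(\mathrm{column},i,c)$ in the same way, from the south and north colors of $t$. Every choice of positions for the ports counts as a separate piece.

Finally, add the three mirror images of the whole collection, each with its own copy of the non-blank colors. The resulting Wang set $\V$ is symmetric. A set is $\V$-tileable exactly when it is a disjoint union of translated pieces in which every port meets a port of the same color.

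\subsection{Proof of Theorem \ref{thm_cross}}

\begin{proof}[Proof of Theorem \ref{thm_cross}]
We show that a crossword of finite size, or of size $(\infty,\infty)$, exists if and only if $\W$ tiles a rectangle, or the quadrant, respectively.

\begin{itemize}
\item (\textbf{A Wang tiling gives a crossword.}) Given a tiling $t(I,J)$, put
\[
b((10I+i,v),(10J+j,u))=b_{t(I,J)}((i,v),(j,u)).
\]
Each slice is a concatenation of pieces. Adjacent main pieces can be joined by ports where necessary, since any two code words have a common $1$.

\item (\textbf{Columns that meet only one piece.}) Conversely, let $b$ be a crossword, and fix a decomposition of every slice into pieces. By Fact~\ref{fct_piece}, each piece joins the top and the bottom of the strip. Inside a rectangle, an edge-connected set joining top and bottom meets every edge-connected set joining left and right. So column $0$ of a slice meets at most one piece. Likewise, if a piece starting in column $10I$ is joined by a port to a piece on its left, then no other piece meets column $10I$.

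Define the $k\times k$ matrix $X_{I,J}(u,v)=b((10I,2v),(10J,2u))$. Say that its rows are \emph{ready} if $I=0$, or if each row slice with $\beta=(10J,2u)$ has a piece that starts in column $10I$ and is joined by a port on its left. Define readiness of the columns symmetrically. If both are ready, then Lemma~\ref{lem_rigid} applies to $X_{I,J}$.

\item (\textbf{The corner.}) Thus $X_{0,0}$ is a variant of some $A_{t,i,j}$. Replacing $b(\alpha,\beta)$ by $1-b(\beta,\alpha)$ if necessary, we may assume that this variant involves no transposition. Since code words are distinct, the first column of a main piece determines its Wang tile, whether it comes from a row or a column slice, the index $j$ or $i$ of that slice, and whether it has been mirrored from left to right.

No port can face the outside of the strip. So $t$ is blank on its west side if $i=0$ and on its east side if $i=9$, and similarly for $j$. In the quadrant problem this forces $i=j=0$. In the rectangle problem we may assume $i=j=0$, since the other cases differ only by exchanging east with west or north with south. Put $t(0,0)=t$.

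\item (\textbf{Propagation.}) Suppose that the rows and columns of $X_{I,J}$ are ready and that it is an untransposed variant of $A_{t(I,J),0,0}$. If the east color of $t(I,J)$ is not blank, then the corresponding pieces in the row slices have ports on the right. Hence the rows of $X_{I+1,J}$ are ready. Up to reversal, each of them is a row of some $A_{t',0,0}$ whose tile $t'$ matches $t(I,J)$ on the east. If the columns of $X_{I+1,J}$ are ready too, then Lemma~\ref{lem_rigid} shows that it is an untransposed variant of a single such matrix. This defines $t(I+1,J)$. The same applies towards the north.

Define $t(I,0)$ for $I<w$ in this way until an east side is blank, and $t(0,J)$ for $J<h$ until a north side is blank. By Fact~\ref{fct_rect} and induction on $I+J$, both the rows and the columns of $X_{I,J}$ are ready for all $I<w$ and $J<h$. We obtain a $\W$-tiling of $[w]\times[h]$, and its boundary is blank by Fact~\ref{fct_rect}. If the crossword is finite, then so are $w$ and $h$. In the quadrant problem no east or north side is blank, so $w=h=\infty$.
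\end{itemize}
Theorem~\ref{thm_yang} now gives the result.
\end{proof}

\section{Simulating Wang Tiles with Trominoes}\label{sec_trom}

In this section, trominoes have type $0$ unless stated otherwise.

\subsection{Building Blocks}

A \emph{brick} is a $2\times3$ or $3\times2$ rectangle. It can be tiled by trominoes of either type. A rectangle is a disjoint union of bricks if one side is even and the other is divisible by $3$, or if one side is $6$ and the other is at least $2$. Theorem~\ref{thm_cl} gives the following parity rule.

\begin{Fact}\label{fct_parity}
If a finite simply connected region can be tiled by bones, and also by trominoes, then its area is even.
\end{Fact}

A \emph{band} has $18$ rows and $W=36q$ columns, divided into $q$ \emph{stations} of width $36$. It contains a lower and an upper \emph{lane}. Each station is either \emph{level} or \emph{raised}. In coordinates relative to the station, the lower lane is $[0,35]\times[0,1]$ in a level station. In a raised station it is
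\[
([0,5]\times[0,1])\cup([6,7]\times[0,2])\cup([6,29]\times[3,4])\cup([30,31]\times[2,4])\cup([30,35]\times[0,1]).
\]
In each station, the upper lane is the image of the lower lane under the half-turn of $[0,35]\times[0,17]$. Later, two vertical strips will cross the lanes in columns $[12,14]$ and $[21,23]$ of a station, as in Figure~\ref{fig_lane}.

\begin{figure}[ht]
\centering
\begin{minipage}{0.5\textwidth}
\begin{verbatim}
      ............KKK......KKK............
row 4 ......######XXX######XXX########....
      ......######XXX######XXX########....
      ......##....KKK......KKK......##....
      ########....KKK......KKK......######
row 0 ########....KKK......KKK......######
      ............KKK......KKK............
\end{verbatim}
\end{minipage}
\caption{The lower lane in a raised station, two vertical strips (\texttt{K}), and the crossings (\texttt{X}).}\label{fig_lane}
\end{figure}

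The description above cuts each lane into bricks, in such a way that the $3\times2$ crossings are among the bricks. We call this the \emph{passive} tiling. There is also an \emph{active} tiling.

\begin{Fact}\label{fct_active}
The two lanes of a band can be tiled together with the six cells $(W,0)$, $(W,16)$, $(W,17)$, $(-1,0)$, $(-1,1)$ and $(-1,17)$.
\end{Fact}

\begin{proof}
For the lower lane, start with the brick $[-1,1]\times[0,1]$. In a level station use $[2,37]\times[0,1]$. In a raised station use
\[
[2,7]\times[0,1],\quad[6,7]\times[2,4],\quad[8,31]\times[3,4],\quad[30,31]\times[0,2],\quad[32,37]\times[0,1].
\]
In the last station, stop at column $34$ and finish with $\Delta(35,0)$. This covers the lower lane together with $(-1,0)$, $(-1,1)$ and $(W,0)$. The upper lane follows by a half-turn.
\end{proof}

The lanes will end in \emph{rooms}, which are rectangles of width $9$ and odd height divisible by $3$. A room cannot be tiled by Fact~\ref{fct_parity}, but it can be tiled next to an active band.

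\begin{Fact}\label{fct_room}
Let $g,h\ge0$ be multiples of $3$ with $g+h$ odd. Then $[0,8]\times[-g,17+h]$ with the cells $(0,0)$, $(0,16)$ and $(0,17)$ removed can be tiled.
\end{Fact}

\begin{proof}
If $g$ is odd, use $\nabla(1,1)$, $\Delta(0,14)$ and the rectangles
\begin{gather*}
[0,1]\times[2,13],\quad[2,5]\times[0,14],\quad[1,8]\times[15,17],\\
[6,8]\times[-g,14],\quad[0,5]\times[-g,-1],\quad[0,8]\times[18,17+h].
\end{gather*}
If $g$ is even, use $\nabla(1,1)$, $\Delta(3,14)$ and the rectangles
\begin{gather*}
[2,4]\times[0,1],\quad[3,4]\times[2,13],\quad[0,2]\times[2,15],\quad[1,3]\times[16,17],\quad[4,5]\times[15,17],\\
[5,8]\times[0,14],\quad[6,8]\times[15,17+h],\quad[0,5]\times[18,17+h],\quad[0,8]\times[-g,-1].
\end{gather*}
In each rectangle one side is even and the other is divisible by $3$.
\end{proof}

The next two facts restrict arbitrary tilings. Suppose that a lane occupies rows $0$ and $1$ of columns $-2$ and $-1$, that the region has no cells directly above or below these four, and that it continues into column $0$. We call the line between columns $-1$ and $0$ a \emph{gate}. We use the same name for translates and half-turns of this situation.

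\begin{Fact}\label{fct_gate}
At most one tromino crosses a gate. In the coordinates above, it is $\Delta(-1,0)$ or $\nabla(0,1)$.
\end{Fact}

\begin{proof}
The only candidates are these two and $\nabla(0,0)$, and all three contain $(0,0)$. After $\nabla(0,0)$ is placed, the cell $(-1,1)$ cannot be covered.
\end{proof}

The \emph{state} of a gate is the number of cells that the crossing tromino has on its right side, or $0$ if there is none. So $\Delta$ gives state $1$ and $\nabla$ gives state $2$. A half-turn exchanges these two states.

\begin{Fact}\label{fct_cross}
Let a lane cross a vertical strip of width $3$, so that there is a gate on each side. Suppose that nothing else is attached to the strip in the six rows above and the six rows below the crossing. Then the two gates have the same state. If this state is not $0$, then no tromino crosses the top or the bottom line of the crossing.
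\end{Fact}

\begin{proof}
Let the crossing be $[0,2]\times[0,1]$. Where nothing is attached to the strip, $\nabla(1,y)$ would leave $(2,y-1)$ impossible to cover, and $\Delta(1,y)$ would do the same to $(0,y+1)$. These arguments use only rows $y-2,y-1$ and rows $y+1,y+2$, respectively.

Consider six free rows $y-2,\dots,y+3$. The cells $(1,y)$ and $(1,y+1)$ must then be covered either by $\Delta(0,y)$ and $\nabla(2,y+1)$, which form a brick, or by $\nabla(2,y)$ and $\Delta(0,y+1)$. In both cases some horizontal line across the strip is crossed by no tromino. Take one such line above and one below the crossing. The area between them is divisible by $3$, so the two states are equal.

Suppose that the state is $1$, so that $\Delta(-1,0)$ and $\Delta(2,0)$ are present. The cell $(1,0)$ is covered by $\nabla(1,1)$ or by $\Delta(1,-1)$. In the second case $(0,-1)$ forces $\Delta(0,-2)$, and then $(2,-2)$ cannot be covered. So $\nabla(1,1)$ is present, and these three trominoes cover the crossing without leaving rows $0$ and $1$. State $2$ follows by a half-turn.
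\end{proof}

\subsection{The Region}

Let $\V=\{t_1,\dots,t_n\}$. We may assume that $n\ge1$ and that the list of colors contains a non-blank one. Take one station for each pair $(e,c)$, where $e$ is one of the four sides and $c$ is a non-blank color. The region $C$ is the union of the following parts.

\emph{Bands.} For $1\le i\le n$ there is a band for $t_i$ in $[0,W-1]\times[24i,24i+17]$. Its raised stations are chosen below. There is one more band in $[0,W-1]\times[-24,-7]$, the \emph{bypass}. It is the top-to-bottom mirror image of a band in which all stations are raised. Only the lanes of the bands belong to $C$.

\emph{Rooms.} The rooms are $[-9,-1]\times[-27,24n+23]$ and $[W,W+8]\times[-27,24n+23]$. The bands and the rooms lie in the rectangle
\[
R=[-12,W+11]\times[-30,24n+23].
\]

\emph{Kerbs.} Enclose $R$ in a much larger square made of cells of the grid of mesh $12$. After a translation this square will be $[L]^2$. For each pair $(e,c)$ draw a \emph{road}, which is a path of $12\times12$ grid squares. It enters perpendicularly through side $e$, goes around $R$ to the top of its station, and runs straight down columns $[12,23]$ of that station, ending with row $0$. Roads of the same color enter opposite sides at matching positions. We assign the stations in the cyclic order of the entry points. For large $L$, the roads can then be drawn so that they stay apart from each other, from their own earlier parts, and otherwise from $R$ and the sides of the square.

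The \emph{kerb} of a road consists of its cells within distance $3$, in the maximum norm, of a cell of the large square outside the road. It is a path of $3\times3$ \emph{blocks}, formed by two \emph{arms} that start on side $e$ and are joined at the dead end. The two arms have $4$ and $4$ blocks in a straight square of the road, and $7$ and $1$ blocks in a turning square. So the kerb has an even number of blocks.

The \emph{offset} of a crossing is the parity of the number of cells of the arm between the crossing and side $e$. The four crossings of a band with a kerb have the same offset, and raising the station changes it. We choose the raised stations so that the following holds.

\begin{Fact}\label{fct_offset}
The crossings of band $i$ with the kerb of $(e,c)$ have odd offset if and only if side $e$ of $t_i$ has color $c$.
\end{Fact}

\subsection{Proof of Theorem \ref{thm_trom}}

\begin{proof}[Proof of Theorem \ref{thm_trom}]
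Property (a) holds because only the ends of the kerbs touch the sides of the square. We check the other properties in turn.

\begin{itemize}
\item (\textbf{The complement is a union of bricks.}) Inside a road, the complement of $C$ splits into rectangles with one side $6$ and the other at least $2$. Inside a band and outside the roads, it splits into rectangles of height $3$ and even width, and rectangles of height $8$ and width divisible by $12$. Remove also the four rectangles
\begin{gather*}
[-12,-10]\times[-30,24n+23],\qquad[W+9,W+11]\times[-30,24n+23],\\
[-9,W+8]\times[-30,-28],\qquad[0,W-1]\times[-27,-25].
\end{gather*}
What remains is a disjoint union of $6\times6$ squares.

\item (\textbf{Two tilings of a kerb.}) Pair consecutive blocks of a kerb, and cut each pair into three bricks lying across the kerb. We say that the kerb is \emph{off} if the pairing starts at its first block. It is \emph{on} if its two end blocks are paired with those of the facing kerb in the neighboring square. A crossing is one of these bricks exactly when its offset is even and the kerb is off, or its offset is odd and the kerb is on.

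\item (\textbf{A tiling of type $1$.}) Turn all kerbs off and tile bands $1,\dots,n$ passively, leaving the crossings to the kerbs. All of this uses bricks only. Tile the bypass and the two rooms by the mirror image of Facts~\ref{fct_active} and~\ref{fct_room}, where the left room is obtained by a half-turn. This proves (b).

\item (\textbf{A Wang tiling gives a tiling of type $0$.}) Suppose that $Y$ is tiled by $\V$. In a square carrying $t_i$, turn on the kerbs of the non-blank colors of $t_i$ and turn the others off. Neighboring squares make compatible choices. By Fact~\ref{fct_offset}, all crossings of band $i$ are bricks of the kerbs. Remove these bricks, and tile band $i$ and the rooms by Facts~\ref{fct_active} and~\ref{fct_room}. Tile all other bands passively, leaving their crossings to the kerbs.

\item (\textbf{Each lane has a single state.}) Conversely, fix a type $0$ tiling of $C+LY$, and look at one square. A lane has gates at both rooms and on both sides of each crossing. The part of the lane between consecutive gates, outside the crossings, has area divisible by $3$. Together with Fact~\ref{fct_cross}, this shows that all its gates have the same state.

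\item (\textbf{The bypass has state $0$.}) Color $(x,y)$ by $x-y$ modulo $3$. Every tromino and every bone contains each color once, and the right room is a union of bones. So the lanes take equally many cells of colors $1$ and $2$ from this room. The colors taken are as follows.
\[
\begin{array}{c|cc}
 & \text{state }1 & \text{state }2\\\hline
\text{lower lane} & 0 & 0,2\\
\text{upper lane} & 2 & 1,2
\end{array}
\]
Hence no lower lane has state $2$ and no upper lane has state $1$.

Now consider the upper lane of the bypass, in the coordinates of its first station. Its corner cell $(7,17)$ can be covered only by $\nabla(7,17)$, which contains $(6,17)$. So the gate between columns $5$ and $6$ does not have state $2$. There are $12$ cells between this gate and the left room, so the lane does not have state $2$. By the half-turn symmetry of the bypass, its lower lane does not have state $1$. Thus both lanes of the bypass have state $0$.

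\item (\textbf{Each square selects a Wang tile.}) If all lanes had state $0$, then the right room would be tiled on its own, contrary to Fact~\ref{fct_parity}. So some lane of some band $i\ge1$ has nonzero state. Select one such lane, and assign $t_i$ to the square.

\item (\textbf{The colors match.}) Consider two adjacent squares of $Y$ and a non-blank color $c$. Follow one arm of color $c$ from the selected lane of one square, across the common side, to the selected lane of the other. Let $P$ be the part strictly between these two crossings. By Fact~\ref{fct_cross}, no tromino crosses either end of $P$. At an intermediate crossing of state $0$, no tromino leaves the arm. At one of nonzero state, we may discard the trominoes that meet the crossing and tile the crossing as a brick. Hence $P$ can be tiled.

The region $P$ is simply connected and is a union of bones, so its area is even by Fact~\ref{fct_parity}. The two offsets are therefore equal. By Fact~\ref{fct_offset}, either both selected tiles have color $c$ on the common side or neither does. If the neighboring square is not in $Y$, apply the same argument to the part of the arm between the selected lane and the side. Its offset is even for every $c$, so that side is blank.
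\end{itemize}
Thus $Y$ is $\V$-tileable, which proves (c).
\end{proof}

\section{Undecidability of Tiling a Rectangle}\label{sec_tile}

We first build a tile in $(\Z^2)^5$ and then fold it into the plane. The symmetries of the square act on $(\Z^2)^r$ by acting on all factors at once. A \emph{copy} of a subset of $(\Z^2)^r$ is a translate of one of its eight images.

\subsection{Folding a Box into the Plane}

Fix $n_1,\dots,n_{r-1}$, and let $B(N,M)=[n_1]^2\times\dots\times[n_{r-1}]^2\times([N]\times[M])$. The next lemma uses digit decompositions of intervals, as in de Bruijn \cite{db56}.

\begin{Lemma}\label{lem_fold}
Let $T$ be a nonempty subset of a finite box $B(N_0,M_0)$. One can compute a tile $\widehat T\subset\Z^2$ which tiles some rectangle if and only if $T$ tiles some finite $B(N,M)$, and which tiles the quadrant if and only if $T$ tiles $B(\infty,\infty)$.
\end{Lemma}

\begin{proof}
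Put $m_1=1$ and $m_{i+1}=2n_im_i$. Define
\[
\varphi(z_1,\dots,z_r)=\sum_{i=1}^r m_iz_i,\qquad
G=\Big\{\sum_{i<r}n_im_i\varepsilon_i:\varepsilon_i\in\{0,1\}^2\Big\},\qquad
\widehat T=\varphi(T)+G.
\]
The map $\varphi$ is injective on $B=B(N,M)$, and each point of $[m_rN]\times[m_rM]$ has a unique representation in $\varphi(B)+G$. The map $\varphi$ commutes with the symmetries of the square, and each symmetry takes $G$ to a translate of itself. So the copies of $\widehat T$ are the sets $\varphi(gT)+t+G$, with $g$ a symmetry and $t\in\Z^2$. In particular, a tiling of $B$ by $T$ gives a tiling of $[m_rN]\times[m_rM]$ by $\widehat T$.

Conversely, suppose that $\widehat T$ tiles a rectangle or the quadrant. By repeating the rectangle, we may assume that the region is $\varphi(B)+G$. Write the tiling as an identity of generating series in $\Z[[X,Y]]$. This ring is an integral domain, so we may cancel the polynomial of $G$. Thus $\varphi(B)$ is a disjoint union of sets $\varphi(gT)+t$.

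Fix one of these sets. For $z\in gT$, let $w(z)\in B$ satisfy $\varphi(w(z))=\varphi(z)+t$. For any $z,z'\in gT$, the vector $w(z)-w(z')-z+z'$ lies in the kernel of $\varphi$. For $i<r$, the entries of its $i$-th component have absolute value less than $2n_i$. Reducing modulo $m_2,m_3,\dots$ in turn shows that the vector is zero. So $w(gT)$ is a translate of $gT$, and these translates tile $B$.
\end{proof}

\subsection{The Tile}

Let $\V$ be symmetric, let $K\ge1$, and take $L$ and $C$ from Theorem~\ref{thm_trom}. Put
\[
Q=[L]^2\times[2]^2,\qquad\Omega_N=[LN]\times[LK]\times[2]^2.
\]
The set $\Omega_N$ is divided into translates of $Q$, which we call \emph{chambers} and index by $S_N$. Fixing the last two coordinates gives one of four \emph{sheets}. A tromino in $\Z^4$ means a tromino in the first two coordinates, with the last two fixed. Define $s:Q\to\Z/2\Z$ by
\[
s(x,y,\xi,\eta)=\mathbf 1_C(x^{(\xi)},y^{(\eta)})+\xi+\eta,\qquad x^{(0)}=x,\quad x^{(1)}=L-1-x,
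\]
and extend it periodically. Reflecting $Q$ in both coordinates $x,\xi$ adds $1$ to $s$. So does reflecting it in both coordinates $y,\eta$.

Partition $[3]^2$ into the pair $E=\{(0,1),(2,1)\}$, the pair $E'=\{(1,0),(1,2)\}$, and the set $D$ of the other five cells. Our tile is
\[
T=\big\{(\alpha,\beta,z):\ \alpha\in Q,\ \ \beta\in\Delta(0,0)\times\{(0,0)\},\ \ z\in E\text{ or }(z\in D\text{ and }s(\alpha)=0)\big\}.
\]
For $\alpha=(x,y,\xi,\eta)$ and $\beta=(x',y',\xi',\eta')$, we identify $(\alpha,\beta,z)$ with the point
\[
\big(z,\ (\xi,\xi'),\ (\eta',\eta),\ (y',y),\ (x,x')\big)\in(\Z^2)^5.
\]
Then $\Omega_N\times\Omega_M\times[3]^2$ is the box $B(LN,LM)$ with $(n_1,n_2,n_3,n_4)=(3,2,2,LK)$.

The reflection that negates all first coordinates acts on $\alpha$ through $x,\xi$ and on $\beta$ through $y',\eta'$. So it adds $1$ to $s$ and changes the type of the tromino. The other axial reflection does the same. The diagonal reflection exchanges $\alpha$ with $\beta$ and $E$ with $E'$. Also, $T$ spans $[3]^2$ in both coordinates of $z$, so a copy inside the box cannot be shifted in $z$. We obtain the following description.

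\begin{Fact}\label{fct_copies}
The copies of $T$ in $\Omega_N\times\Omega_M\times[3]^2$ are of two kinds. A \emph{horizontal} copy is given by a translate $Q+t\subseteq\Omega_N$ and a tromino $\lambda\subset\Omega_M$, of some type $e$. Over each point $(\alpha,\beta)\in(Q+t)\times\lambda$ it contains $E$, and it also contains $D$ exactly when $s(\alpha-t)=e$. A \emph{vertical} copy has the same form, with the two factors exchanged and $E'$ in place of $E$.
\end{Fact}

Call $w:S_N\to\Z/2\Z$ \emph{admissible} if $\Omega_N$ has a tiling by trominoes in which every point $\alpha$, lying in the chamber $a$, belongs to a tromino of type $s(\alpha)+w(a)$.

\begin{Lemma}\label{lem_adm}
The map $w$ is admissible if and only if $Y=w^{-1}(1)$ is $\V$-tileable.
\end{Lemma}

\begin{proof}
Write $C'=[L]^2\setminus C$ and $Y'=S_N\setminus Y$. In the sheet $(0,0)$, the trominoes of type $1$ must tile $(C'+LY)\cup(C+LY')$. This is always possible by Theorem~\ref{thm_trom}(b). Those of type $0$ must tile $(C+LY)\cup(C'+LY')$. By (a), no cell of the first part shares an edge with a cell of the second, so the parts are tiled separately. By (b) and (c), this is possible exactly when $Y$ is $\V$-tileable.

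For the sheet $(\xi,\eta)$, reflect $x$ if $\xi=1$ and reflect $y$ if $\eta=1$. Each reflection changes the types of the trominoes, which cancels the term $\xi$ or $\eta$ in $s$. So this sheet imposes the same condition on a mirror image of $Y$. The four conditions are equivalent because $\V$ is symmetric.
\end{proof}

\subsection{Proof of Theorem \ref{thm_main}}

\begin{proof}[Proof of Theorem \ref{thm_main}]
We show that $T$ tiles $\Omega_N\times\Omega_M\times[3]^2$ if and only if there is a $(\V,K)$-crossword of size $(N,M)$. Here $N$ and $M$ may be infinite.

\begin{itemize}
\item (\textbf{The copies are aligned with the chambers.}) Fix a tiling. Only horizontal copies meet the points with $z\in E$. So their sets $(Q+t)\times\lambda$ partition $\Omega_N\times\Omega_M$. For fixed $\beta$, this gives a tiling of the box $\Omega_N$ by translates of the box $Q$. By induction from the corner, these translates are the chambers.

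Hence, for each chamber $a\in S_N$, the horizontal copies over $a$ give a tromino tiling of $\Omega_M$. Let $h_a(\beta)$ be the type of the tromino containing $\beta$. In the same way, the points with $z\in E'$ give a tromino tiling of $\Omega_N$ for each chamber $a'\in S_M$, with types $v_{a'}(\alpha)$.

\item (\textbf{The two families copy the pattern from each other.}) Let $\alpha$ lie in the chamber $a$ and $\beta$ in the chamber $a'$. The set $D$ over $(\alpha,\beta)$ is covered once. So exactly one of the equations $s(\alpha)=h_a(\beta)$ and $s(\beta)=v_{a'}(\alpha)$ holds. In $\Z/2\Z$ this says that
\[
v_{a'}(\alpha)+s(\alpha)=h_a(\beta)+s(\beta)+1.
\]
For fixed $a$ and $a'$, the left side does not depend on $\beta$ and the right side does not depend on $\alpha$. So both equal a constant $b(a,a')$.

\item (\textbf{The constants form a crossword.}) We have $v_{a'}(\alpha)=s(\alpha)+b(a,a')$ and $h_a(\beta)=s(\beta)+b(a,a')+1$. Thus every map $b(\cdot,a')$ and every map $1+b(a,\cdot)$ is admissible. By Lemma~\ref{lem_adm}, all row slices and column slices of $b$ are $\V$-tileable.

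\item (\textbf{A crossword gives a tiling.}) Conversely, given a crossword $b$, choose tromino tilings that witness the admissibility of all these maps. Place the corresponding horizontal and vertical copies of Fact~\ref{fct_copies}. Over each $(\alpha,\beta)$, the sets $E$ and $E'$ are covered once. By the displayed equation, so is $D$.
\end{itemize}

If $T$ tiles some finite box $B(N,M)$, then by repetition it tiles one in which $N$ and $M$ are multiples of $L$. By Lemma~\ref{lem_fold}, the planar tile $\widehat T$ therefore tiles a rectangle exactly when there is a finite crossword. It tiles the quadrant exactly when there is a crossword of size $(\infty,\infty)$. Every step is computable, so Theorem~\ref{thm_cross} gives both hardness statements. The rectangle problem is in RE by exhaustive search, and the quadrant problem is in co-RE by compactness.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
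A computable bound on the order would leave only finitely many rectangles to test, contradicting Theorem~\ref{thm_main}.

For a tile $U\subset\Z^2$, let $F$ be the union of the unit squares centered at the points of $2U$. The tile $2U$ tiles a rectangle if and only if $U$ does: use the four cosets of $2\Z^2$ in one direction, and restrict to one coset in the other. A tiling of a rectangle in $\mathbb{R}^2$ by congruent copies of $F$ is a tiling by unit squares. These form the standard grid, as one sees row by row from the bottom. So $F$ tiles a rectangle if and only if $U$ does.

If $F$ tiles a rectangle, then it tiles a square of some integer side $n\ge2$. It then tiles $nF$, so it is a rep-tile. Conversely, a rep-tile $F$ tiles $\ell F$ for arbitrarily large $\ell$, by iteration. The components of $\ell F$ are squares at distance at least $\ell$ from each other. Once $\ell$ exceeds the diameter of $F$, each copy of $F$ lies in a single component, so $F$ tiles a square. Both geometric problems are thus undecidable by Theorem~\ref{thm_main}.
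\end{proof}

\section{Conclusion}\label{sec_end}

We have shown that no algorithm decides whether one tile in $\Z^2$ tiles a rectangle, or whether it tiles a quadrant. The proof uses all eight orientations of the tile. Horizontal and vertical copies impose a pattern on each other, and the two types of trominoes then test that pattern.

Our tiles are far from connected, both in the product construction and after folding. The classical form of the question is therefore not settled here.

\begin{Problem}[Problem \ref{pro_main} for connected tiles]
Is it decidable whether a single edge-connected polyomino tiles some rectangle?
\end{Problem}

Our argument also does not cover disconnected tiles when reflections are forbidden. In that case only four orientations remain, and the two types of trominoes are no longer both available.

\end{document}
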